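\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\sh}{s^{\sharp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Adversarial Phase Retrieval Beyond Least Absolute Deviation:\\
Sharp Thresholds for Efficient Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a real signal from $m$ Gaussian phaseless measurements
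with dense noise, when an adversary who sees the signal and the sampling matrix
replaces a fraction $s$ of the data. Huang, Li and Xu showed that the nonconvex
least absolute deviation estimator tolerates a fraction $0.2043$ for amplitudes
and $0.1185$ for intensities, with $m\gtrsim\xi^{-4}n$ at distance $\xi$ from the
threshold. We give a polynomial-time algorithm that tolerates an explicit fraction
$\sh\approx0.2263$ in both models, with $m\gtrsim\xi^{-2}n$. The constant $\sh$ and
the rate $\xi^{-2}$ are both optimal against low-degree polynomials, and just above
$\sh$ the sample size needed for efficient recovery jumps, in the same sense, from
$n$ to $n^2$. More generally, for every integer $j$ we characterize the threshold
at $m\approx n^j$ by a moment-matching problem. It reaches the identifiability
limit $1/2$ by $j=24$. Without a constraint on computation, every $s<1/2$ can be
tolerated from linearly many measurements. The key step is a quadratic certificate
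showing that partial knowledge of the signal never lowers the threshold $\sh$.
\end{abstract}

\section{Introduction}

Phase retrieval is the problem of finding a signal from the magnitudes of linear
samples of it. In applications some of the recorded values are simply wrong, and
the errors need not be independent of the experiment. A worst-case model for this is
\begin{equation}\label{model}
b=|Ax_0|+\omega+z,\qquad \|z\|_0\le sm,\qquad \|\omega\|_1\le\nu m .
\end{equation}
Here $A\in\R^{m\times n}$ has independent rows $a_i\sim\mathcal N(0,I_n)$, and the
noise $\omega$ and the outliers $z$ may depend on $A$ and $x_0$ in any way. We call
such a vector $b$ an \emph{$(s,\nu)$-observation} of $x_0$. In the intensity model,
$|Ax_0|$ is replaced by $|Ax_0|^2$.

Huang, Li and Xu \cite{HLX} analyzed the nonlinear least absolute deviation (LAD)
estimator, which minimizes $\||Ax|-b\|_1$. For $s$ at distance $\xi$ below
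$s^{*,1}\approx0.2043$ and $m\gtrsim\xi^{-4}n$, they bound its error by a multiple
of $\nu$, and they show that it fails above $s^{*,1}$. For intensities their
threshold is $s^{*,2}\approx0.1185$. These numbers belong to one estimator, which is
defined by a nonconvex program. This leaves two questions. How many outliers can be
tolerated at all, and how many can be tolerated by an efficient algorithm? We show
that the first answer is $1/2$, and that the second depends on the number of
measurements.

\subsection{Our Contributions}

The table lists the recovery guarantees for $x_0\in\R^n$. In each row $\xi$ is the
distance from $s$ to the stated threshold.
\begin{center}
\begin{tabular}{llll}
\hline
 & threshold & measurements & polynomial time\\ \hline
LAD, amplitudes \cite{HLX} & $0.2043$ & $\xi^{-4}n$ & not shown\\
LAD, intensities \cite{HLX} & $0.1185$ & $\xi^{-4}n$ & not shown\\
Robust-PhaseLift \cite{HLX2} & $0.1185$ & $\xi^{-2}\log(1/\xi)\,n$ & yes\\ \hline
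Theorem \ref{t1}, Corollary \ref{c1} & $\sh\approx0.2263$ & $\xi^{-2}n$ & yes\\
Theorem \ref{t2} & $\min\{s_j,1/2\}$ & $n^j\log^2n$ & yes\\
Theorem \ref{t3} & $1/2$ & $\xi^{-2}n$ & not shown\\ \hline
\end{tabular}
\end{center}
The numbers $s_j$ satisfy $\sh=s_1<s_2\le s_3\le\cdots$ and $s_{24}>1/2$.
Theorem \ref{t4} shows that the thresholds of Theorems \ref{t1} and \ref{t2}, and
the rate $\xi^{-2}$ of Theorem \ref{t1}, cannot be improved by low-degree
polynomials. In particular, the gap between amplitudes and intensities found in
\cite{HLX} is a feature of LAD and not of the data.

The results have three limitations. The lower bounds concern low-degree
polynomials, not all algorithms. The running time in Theorem \ref{t1} is a fixed
polynomial in $m$ and $n$, but its constant is exponential in a power of $1/\xi$.
Finally, as in \cite{HLX}, we treat real signals only.

\subsection{Comparisons to Related Work}

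Robustness of PhaseLift to a small constant fraction of outliers is due to Hand
\cite{Hand}, who also observed that one half is a barrier. The semidefinite program
of \cite{HLX2} reaches $0.1185$; the arXiv version of that paper assumes a fixed
support and random signs. This is the largest explicit constant that we know of for
a polynomial-time method with global convergence in this line of work. Nonconvex
methods are studied in \cite{ZCL,DR}. Kim and Lee \cite{KL} prove local convergence
up to the fraction $1/4$ for a fixed support, which excludes the adversaries
considered here. The papers \cite{DB,DCB} also allow the vectors $a_i$ to be
corrupted, at a small constant rate. For linear measurements, the LAD threshold
$0.239$ is due to Dwork, McSherry and Talwar \cite{DMT}; see also \cite{KP}.
Computational barriers for the error rate in linear regression with corrupted
responses appear in \cite{DGKPX}.

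Several of our tools come from learning theory. Improving an estimate by a search in
the dominant subspace of conditional moments is the method of Diakonikolas,
Iakovidis, Kane and Zarifis \cite{DIKZ} and Diakonikolas, Iakovidis, Kane and Ren
\cite{DIKR}. For independent samples, they show that the order of the first moment
that cannot be hidden governs the complexity. The role of conditional Hermite
moments goes back to Mondelli and Montanari \cite{MM} and to the generative exponent
of Damian, Pillaud-Vivien, Lee and Bruna \cite{DPLB}, and our low-degree computation
follows \cite{DPLB,KWB}. In view of list-decodable regression \cite{KKK,RY}, it is
to be expected that some polynomial sample size suffices for all $s<1/2$. The new
points here are the exact threshold and its certificate, the optimal sample size,
and matching exponents against an adversary who sees the whole matrix. Theorem
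\ref{t3} is an elementary combination of trimming \cite{Rou} and the small-ball
method \cite{Men}.

Low-degree lower bounds are widely used as evidence of hardness, but they do not
imply it in general \cite{Mao,JV}. We use no hardness conjecture.

\subsection{Notations and Preliminaries}

As in \cite{HLX}, let $\dist_1(x,y)=\min_\pm\|x\pm y\|_2$ and
$\dist_2(x,y)=\|x-y\|_2\|x+y\|_2$. We abbreviate $d(x)=\dist_1(x,x_0)$. The letters
$g,g'$ denote independent standard normal variables, $\varphi$ is their density, and
$h_k$ is the orthonormal Hermite polynomial of degree $k$. We write $\|\cdot\|$ for
the operator norm, $P_W$ for the orthogonal projection onto $W$, $w(\cdot)$ for the
Gaussian width, and $\E_mf=\frac1m\sum_if(a_i)$. We set $\sgn0=1$. The constants
$C,c>0$ are absolute unless stated otherwise. Running times count real arithmetic
operations, with exact singular value decompositions. We use the following standard
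facts. All suprema in them will be over continuous or semialgebraic families.

\begin{itemize}
\item[(F1)] $\|A\|\le\sqrt m+\sqrt n+x$ with probability at least $1-e^{-x^2/2}$,
and $\E\|A^\top A/m-I\|\le C\sqrt{n/m}$ if $m\ge n$ \cite{Ver}.
\item[(F2)] If $\phi$ is $\Lambda$-Lipschitz and the $\varepsilon_i$ are random
signs, then
$\E\sup_f(\E_m-\E)(\phi\circ f)\le2\Lambda\,\E\sup_f\frac1m\sum_i\varepsilon_if(a_i)$
\cite[Chapter 11]{BLM}.
\item[(F3)] A class of sets defined by a fixed Boolean combination of polynomial
inequalities of bounded degree in $O(n)$ parameters has VC dimension $O(n)$
\cite{GJ}. For such a class, $\sup_S|(\E_m-\E)1_S|\le C\sqrt{n/m}+x$ with
probability at least $1-e^{-2mx^2}$. If all the sets have probability at most $p$,
then $\E\sup_S(\E-\E_m)1_S\le C\sqrt{np\log(e/p)/m}$. This is
\cite[Theorem 13.7]{BLM}; when $p$ is too small for that theorem, the trivial bound
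$p$ gives the same conclusion.
\item[(F4)] If all $f$ in a class satisfy $f\ge0$ and $\E f^2\le C$, then
$Z=\sup_f(\E-\E_m)f$ satisfies $\Pb(Z\ge\E Z+x)\le e^{-cmx^2}$ for $0<x\le1$. This
follows from Bousquet's inequality \cite[Theorem 12.5]{BLM}, since $\E f-f$ is
bounded above.
\item[(F5)] For independent centered $d_1\times d_2$ random matrices $S_i$,
\[
\E\Big\|\sum S_i\Big\|\le C\sqrt{v\log(d_1+d_2)}
+C\log(d_1+d_2)\big(\E\max_i\|S_i\|^2\big)^{1/2},
\]
where $v=\max\{\|\sum\E S_iS_i^\top\|,\|\sum\E S_i^\top S_i\|\}$ \cite{Tro}.
\end{itemize}

\subsection{Organization}

Section \ref{sec:main} states the results. Section \ref{sec:frame} reduces efficient
recovery to a robust direction condition on $A$, and Section \ref{sec:rdc} verifies
that condition. Section \ref{sec:proofs} proves the main theorems. Three
concentration lemmas are proved in Appendix \ref{app}.

\section{Main Results}\label{sec:main}

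Every recovery guarantee below is uniform: on one event, which depends only on $A$,
it holds for all $x_0$, $\omega$ and $z$. The algorithms do not know $\nu$ or
$\|x_0\|_2$.

\subsection{Efficient Recovery from Linearly Many Measurements}

Let $\tau\in(0,1)$ be the solution of
\begin{equation}\label{tau}
\sqrt{1+\tau}\,e^{-\tau/2}+\sqrt{1-\tau}\,e^{\tau/2}=1,\qquad\text{and put}\qquad
\sh=\Pb\big(|g^2-1|>\tau\big).
\end{equation}
The left side decreases strictly from $2$ to $\sqrt{2/e}$, so $\tau$ is well
defined. Numerically $\tau\approx0.99267$ and $\sh\approx0.2263$. We only use that
$0.9925<\tau<0.993$, which gives $0.224<\sh<0.2272$. Since
$(x\varphi(x))'=(1-x^2)\varphi(x)$, equation \eqref{tau} says that
\begin{equation}\label{balance}
\E\big[|g^2-1|;\,|g^2-1|>\tau\big]=\tfrac12\,\E|g^2-1| .
\end{equation}

\begin{theorem}\label{t1}
Let $\xi>0$, $0\le s\le\sh-\xi$ and $m\ge C\xi^{-2}n$. There is a deterministic
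algorithm with the following property. With probability at least $1-Ce^{-cm\xi^2}$,
for every $x_0\in\R^n$ and every $(s,\nu)$-observation $b$ of $x_0$, its output
$x_\star$ on the input $(A,b,\xi)$ satisfies
\[
\dist_1(x_\star,x_0)\le C\xi^{-1}\nu .
\]
In particular $x_\star=\pm x_0$ if $\omega=0$. The algorithm takes time
$\exp(C\xi^{-5})\,m^{O(1)}$ and solves one linear program.
\end{theorem}

\begin{corollary}\label{c1}
The same holds for the intensity model $b=|Ax_0|^2+\omega+z$, with the conclusion
$\dist_2(x_\star,x_0)\le C\xi^{-2}\nu$.
\end{corollary}

\begin{remark}
On the whole range $s<s^{*,1}$ of \cite{HLX} one can take $\xi=0.019$. The sample
size is then $Cn$ and the error is $C\nu$, with absolute constants.
\end{remark}

\subsection{Recovery up to One Half}

In the next definition, $t$ is the part of a linear sample that is already known,
$g$ is the unknown part, and $y$ is the reported amplitude.

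\begin{definition}[Masking Thresholds]
Consider real random variables $(t,g,y)$, where $t\sim\mathcal N(0,\sigma^2)$ for
some $\sigma\in[0,\infty)$ and $g\sim\mathcal N(0,1)$ is independent of $t$. Their
\emph{cost} is $\Pb(y\ne|t+g|)$. They are \emph{$j$-masking} if
$\E[h_k(g)\mid t,y]=0$ for $1\le k\le2j$. Let $s_j$ be the infimum of the cost over
all $j$-masking triples.
\end{definition}

\begin{proposition}\label{p1}
We have $\sh=s_1<s_2\le s_3\le\cdots$ and $s_{24}>1/2$.
\end{proposition}

\begin{theorem}\label{t2}
Fix $j\ge2$ and $s<\min\{s_j,1/2\}$, and let $m\ge n^j\log^2n$. There is an
algorithm such that, with probability $1-o(1)$ as $n\to\infty$, for every $x_0$,
every $(s,\nu)$-observation of $x_0$ and every $T\ge1$, it finds in time
$C_{s,j}Tm^{O(1)}$ a vector $x_\star$ with
\[
\dist_1(x_\star,x_0)\le C_{s,j}\big(\nu+2^{-T}\|x_0\|_2\big).
\]
In particular, $j=24$ covers every $s<1/2$.
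\end{theorem}

If the running time is not restricted, far fewer measurements suffice, and
structured signals can be handled. Define the trimmed loss
\[
L(x)=\frac1m\min_{|S|\le sm}\big\|(b-|Ax|)_{S^c}\big\|_1 ,
\]
which is computed by sorting. For $\K\subset\R^n$ let
$\K_\pm=\operatorname{cone}\big((\K-\K)\cup(\K+\K)\big)\cap\Sp$.

\begin{theorem}\label{t3}
Let $0\le s\le1/2-\xi$, and suppose that $m\ge C\xi^{-4}w^2(\K_\pm)$ or
$m\ge C\xi^{-2}n$. With probability at least $1-e^{-cm\xi^2}$, for every $x_0\in\K$
and every $(s,\nu)$-observation of $x_0$, any minimizer $x_\star$ of $L$ over $\K$
satisfies $\dist_1(x_\star,x_0)\le16\xi^{-2}\nu$.
\end{theorem}

\begin{remark}
The constant $1/2$ is optimal, since half of the data can come from a second signal.
The bound in \cite{HLX} is stated with $w(\operatorname{cone}(\K)\cap\Sp)$. For
$\R^n$ and for sparse vectors this has the same order as $w(\K_\pm)$. In general,
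differences must be taken into account. The set
$\K=\{e_1+y:y\perp e_1,\ \|y\|_2\le n^{-1/2}\}$ has
$w(\operatorname{cone}(\K)\cap\Sp)\le2$, but exact recovery on it needs $m\ge n-1$.
\end{remark}

\subsection{Sharpness of the Thresholds}

\begin{definition}[Low-Degree Hardness]\label{hard}
Fix $s<1/2$ and let $n\to\infty$. Recovery is \emph{hard at degree $D$} if there are
laws $\mathsf P,\mathsf Q$ of $(A,b)$ and constants $\epsilon_1,\gamma>0$ such that:
\begin{itemize}
\item[(i)] Under $\mathsf P$, the matrix $A$ is Gaussian, and with probability
$1-o(1)$ the vector $b$ is an $(s,0)$-observation of a random signal $x_0$.
\item[(ii)] With $\mathsf P$-probability $1-o(1)$, every $x$ with
$d(x)\le\epsilon_1\|x_0\|_2$ has $L(x)<\gamma$. With $\mathsf Q$-probability
$1-o(1)$, every $x$ has $L(x)\ge\gamma$.
\item[(iii)] $\E_{\mathsf P}f\le(2\,\E_{\mathsf Q}f^2)^{1/2}$ for every polynomial
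$f\in L^2(\mathsf Q)$ of degree at most $D$ in the entries of $A$, whose
coefficients may be arbitrary functions of $b$.
\end{itemize}
\end{definition}

By (ii), even approximate recovery would distinguish $\mathsf P$ from $\mathsf Q$
with vanishing error. By (iii), no polynomial of degree $D$ separates them by more
than $\sqrt2$ standard deviations.

\begin{theorem}\label{t4}
Fix $s<1/2$ and let $m\ge C(1-2s)^{-2}n$. Recovery is hard at degree $D$ in each of
the following cases.
\begin{itemize}
\item[(a)] $s>\sh$ and $D\le cn^2/m$.
\item[(b)] $s=\sh-\xi$ with $0<\xi\le1/20$, $m\le c\xi^{-2}n$ and $D\le cn^2/m$.
\item[(c)] $s>s_j$ and $D\le c_j(n^{j+1/2}/m)^{2/(2j-1)}$.
\end{itemize}
\end{theorem}

\begin{remark}
Measure hardness by degree $n^{\Omega(1)}$. Then the threshold is exactly $\sh$ when
$n\ll m\le n^{2-\epsilon}$, and exactly $\min\{s_j,1/2\}$ when
$n^j\log^2n\le m\le n^{j+1/2-\epsilon}$ and $j\ge2$. On the nonempty interval
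$\sh<s<\min\{s_2,1/2\}$, the exponent of $n$ in the required sample size is exactly
$2$. For $s_j<s<\min\{s_{j+1},1/2\}$ with $j\ge2$, we only place it between $j+1/2$
and $j+1$. The instances in (a) and (b) have $b\ge0$, so squaring turns them into
intensity instances.
\end{remark}

\section{A Framework for Efficient Adversarial Phase Retrieval}\label{sec:frame}

The trimmed loss determines the error of a candidate up to a constant factor. The
robust direction condition produces a short list that contains a much better
candidate. Our algorithm alternates between the two.

\subsection{The Trimmed Loss}

\begin{lemma}\label{sb}
Let $U\subset\Sp$ and $0<\delta\le1$, and suppose that $m\ge C\delta^{-4}w^2(U)$ or
$m\ge C\delta^{-2}n$. With probability at least $1-e^{-cm\delta^2}$, each $u\in U$
has at most $\delta m/2$ indices with $|\ip{a_i}{u}|\le\delta/8$.
\end{lemma}

\begin{proof}
Under the second hypothesis this follows from (F3). Under the first, let $\phi$ take
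values in $[0,1]$, be $8/\delta$-Lipschitz, equal $1$ on $[-\delta/8,\delta/8]$ and
vanish outside $[-\delta/4,\delta/4]$. Then $\E\phi(g)\le\delta/5$. By (F2),
\[
\E\sup_{u\in U}(\E_m-\E)\phi(\ip au)\le16w(U)/(\delta\sqrt m)\le\delta/10 .
\]
The bounded differences inequality with deviation $\delta/5$ finishes the proof.
\end{proof}

\begin{lemma}\label{loss}
Let $s\le1/2-\xi$ and $\gamma=\xi^2/8$. Assume the conclusion of Lemma \ref{sb} for
$U=\K_\pm$ and $\delta=\xi$. If $b$ is an $(s,\nu)$-observation of $x_0\in\K$, then
$L(x_0)\le\nu$ and $L(x)\ge\gamma d(x)-\nu$ for all $x\in\K$. If also
$\|A\|\le2\sqrt m$, then
\begin{equation}\label{two}
\gamma d(x)-\nu\le L(x)\le2d(x)+\nu .
\end{equation}
\end{lemma}

\begin{proof}
For the upper bounds, trim the support of $z$ and use
$\||Ax|-|Ax_0|\|_1\le\sqrt m\,\|A\|\,d(x)$. For the lower bound, assume $d(x)>0$ and
let $u_\pm\in\K_\pm$ be the directions of $x\pm x_0$. Then
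\[
\big||\ip{a_i}{x}|-|\ip{a_i}{x_0}|\big|=\min_\pm|\ip{a_i}{x\pm x_0}|
\ge d(x)\min_\pm|\ip{a_i}{u_\pm}| .
\]
Discard the trimmed set, the support of $z$, and the at most $\xi m$ indices with
$\min_\pm|\ip{a_i}{u_\pm}|\le\xi/8$. At least $\xi m$ indices remain, and each
contributes at least $\xi d(x)/8-|\omega_i|$ to $mL(x)$.
\end{proof}

\subsection{Robust Direction Condition}

\begin{definition}[Robust Direction Condition]
Let $0<\eta\le1/2$. Consider a rule that assigns a subspace $W(b,v,r)\subset\R^n$ to
each $b\in\R^m$, $v\in\R^n$ and $r>0$. The matrix $A$ satisfies
$\mathrm{RDC}(s,\eta)$ for this rule if always $\dim W(b,v,r)\le\eta^{-2}$, and
\[
\|P_{W(b,v,r)}u\|_2\ge\eta
\]
whenever $u\perp v$ is a unit vector and $b$ is an $(s,\eta r)$-observation of
$v+ru$.
\end{definition}

Given $\Delta>0$ and $\epsilon\in(0,1/2)$, put $\delta=\eta^2\epsilon\Delta/8$. The
\emph{children} of a point $x$ are all the points $v+e$ obtained as follows.
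\begin{itemize}
\item Take $v=x+l\delta x/\|x\|_2$ with an integer $|l|\le\Delta/\delta$, or $v=0$
if $x=0$.
\item Take $r\in\{\delta,2\delta,\dots,\lceil\Delta/\delta\rceil\delta\}$.
\item Take $e$ in a grid that contains $0$ and is a $\delta$-net of the ball of
radius $\Delta$ in $W(b,v,r)$.
\end{itemize}
A point is one of its own children, and it has at most
$(C\Delta/\delta)^{\eta^{-2}+2}$ children. Let $\mathcal L(x,\Delta,\epsilon)$ be
the set of descendants of $x$ after $\lceil4\eta^{-2}\log(1/\epsilon)\rceil$
generations.

\begin{lemma}\label{list}
Assume $\mathrm{RDC}(s,\eta)$ and $\|A\|\le2\sqrt m$, and let $b$ be an
$(s,\nu)$-observation of $x_0$. If $d(x)\le\Delta$, then some
$x'\in\mathcal L(x,\Delta,\epsilon)$ has
$d(x')\le\max\{\epsilon\Delta,4\nu/\eta\}$.
\end{lemma}

\begin{proof}
It suffices to show that a point $x$ with
$\max\{\epsilon\Delta,4\nu/\eta\}<d(x)\le\Delta$ has a child with error at most
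$(1-\eta^2/4)d(x)$. Write $d=d(x)$, so that $\delta\le\eta^2d/8$. After a change of
the sign of $x_0$ we have $d=\|x_0-x\|_2$.

Let $\bar x$ be the projection of $x_0$ onto $\R x$, and let $x_\perp=x_0-\bar x$.
Both $\|\bar x-x\|_2$ and $\|x_\perp\|_2$ are at most $d$. Choose $v$ within $\delta$
of $\bar x$. If $\|x_\perp\|_2\le d/2$, the child $v$ has error at most
$d/2+\delta$, which is enough.

Otherwise let $u=x_\perp/\|x_\perp\|_2$, which is orthogonal to $v$, and choose $r$
with $0\le r-\|x_\perp\|_2\le\delta$. Then $\|x_0-v-ru\|_2\le2\delta$, so $b$ is an
$(s,\nu+4\delta)$-observation of $v+ru$. Moreover
$\nu+4\delta\le\eta d/2\le\eta r$. Hence $W=W(b,v,r)$ satisfies $\|P_Wu\|_2\ge\eta$.
Choosing $e$ within $\delta$ of $P_Wx_\perp$ gives
\[
\|x_0-v-e\|_2\le\sqrt{1-\eta^2}\,d+2\delta\le(1-\eta^2/4)\,d.\qedhere
\]
\end{proof}

\noindent\textbf{The algorithm.} Start from $v_0=0$. Let $v_{i+1}$ minimize $L$ over
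$\mathcal L(v_i,2L(v_i)/\gamma,\gamma/8)$. If $L(v_i)=0$, put $v_{i+1}=v_i$.

\begin{lemma}\label{alg}
Assume $\mathrm{RDC}(s,\eta)$, $\|A\|\le2\sqrt m$, and \eqref{two} on $\R^n$ with
$\gamma\le1/2$. Then
\[
d(v_T)\le\gamma^{-1}\big(2^{1-T}\|x_0\|_2+20\nu/\eta\big).
\]
Each round evaluates $W$ and $L$ at most
$\exp\big(C\eta^{-4}\log^2(1/(\eta\gamma))\big)$ times.
\end{lemma}

\begin{proof}
If $d(v_i)\le2L(v_i)/\gamma$, then Lemma \ref{list} and \eqref{two} give
\[
L(v_{i+1})\le L(v_i)/2+9\nu/\eta .
\]
Otherwise $2L(v_i)<\gamma d(v_i)\le L(v_i)+\nu$. Then $L(v_{i+1})\le L(v_i)<\nu$,
and the same inequality holds. Therefore
$L(v_T)\le2^{-T}(2\|x_0\|_2+\nu)+18\nu/\eta$, and \eqref{two} gives the error bound.
The count follows from the number of children and of generations.
\end{proof}

\section{Analysis of the Robust Direction Condition}\label{sec:rdc}

For given $(b,v,r)$ and $u$ we write
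\[
t_i=\ip{a_i}{v}/r,\qquad g_i=\ip{a_i}{u},\qquad y_i=b_i/r .
\]
The algorithm knows $t_i$ and $y_i$. A clean observation of $v+ru$ has
$y_i=|t_i+g_i|$.

\subsection{A Quadratic Certificate}

We look for a statistic that correlates with $g$ or $g^2-1$ whatever the adversary
does, for every value of $t$. Let $\tau_1=\sqrt{2\log2}$ and define
\[
\big(p_t(g),\ \theta(t)\big)=
\begin{cases}
\Big(\dfrac{(t+g)^2-1-t^2}{2\tau(1+t^2)},\ \sqrt{1+t^2}\Big)& |t|\le7/6,\\[3mm]
\Big(\dfrac{\sgn(t)\,g}{2\tau_1},\ |t|\Big)& |t|>7/6 .
\end{cases}
\]
Then $p_t(g)=\alpha(t)g+\beta(t)(g^2-1)$ with $|\alpha|,|\beta|\le2/3$, so
$|p_t(g)|\le1+g^2$. Put $\psi(t,y)=\sgn(y-\theta(t))$,
$\mathcal B=\{|t|>7/6,\ \sgn(t)g\le-2.3\}$, and
\[
F(t,g)=\begin{cases}\min\{|p_t(g)|,\,1-|p_t(g)|\}&(t,g)\notin\mathcal B,\\
-|p_t(g)|&(t,g)\in\mathcal B,\end{cases}
\qquad \kappa(t)=\E F(t,g).
\]

\begin{lemma}\label{cert}
\begin{itemize}
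\item[(a)] For all real $t,g,y$,
\[
\psi(t,y)\,p_t(g)\ge F(t,g)-\min\big\{1,\ 30\big|y-|t+g|\big|\big\}.
\]
\item[(b)] The function $\kappa$ is even, $\kappa(0)=\sh$, and $\kappa$ is strictly
increasing on $[0,7/6]$. For $t>7/6$ we have $\kappa(t)\ge0.228>\sh$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $(t,g)$ by $(-t,-g)$, we may assume $t\ge0$. Write $p=p_t(g)$ and
$R=1+t^2$.

(a) The claim is clear if $\psi p\ge0$ or $(t,g)\in\mathcal B$. Otherwise
$\psi p=-|p|=F-\min\{1,2|p|\}$. Let $e=|t+g|-\theta(t)$. We check that $e$ has the
sign of $p$ and that $\min\{1,2|p|\}\le30|e|$.
\begin{itemize}
\item If $t\le7/6$, then $2p=e(e+2\sqrt R)/(\tau R)$, so $2|p|\le4|e|$ when
$|e|\le1$.
\item If $t>7/6$ and $g\ge-t$, then $e=g=2\tau_1p$.
\item If $t>7/6$ and $-2.3<g<-t$, then $p<0$ and $e=-g-2t<-1/30$.
\end{itemize}
Since $\psi p<0$, the number $\theta(t)$ lies between $y$ and $|t+g|$. Hence
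$|e|\le|y-|t+g||$, which proves (a).

(b) {\bf Step 1: $t=0$ and $t>7/6$.} For an integrable variable $Z\ge0$,
\[
\E\min\{Z,1-Z\}=\Pb(Z>\tfrac12)+\E[Z;Z\le\tfrac12]-\E[Z;Z>\tfrac12].
\]
For $Z=|g^2-1|/(2\tau)$ the last two terms cancel by \eqref{balance}, so
$\kappa(0)=\sh$. They also cancel for $Z=|g|/(2\tau_1)$, because
$\varphi(\tau_1)=\varphi(0)/2$. Thus
\begin{equation}\label{lin}
\E\min\Big\{\frac{|g|}{2\tau_1},\,1-\frac{|g|}{2\tau_1}\Big\}=\Pb(|g|>\tau_1)>0.239 .
\end{equation}
The modification on $\mathcal B$ lowers $F$ by at most $1$, and
$\Pb(g\le-2.3)<0.011$. So $\kappa(t)\ge0.228$ for $t>7/6$.

{\bf Step 2: the derivative on $(0,7/6]$.} Let $X=(t+g)^2/R$, so that $\E X=1$, and
let $\Pi_t(c)=\E(X-c)_+$. As a function of $X$, the quantity $F$ is a fixed affine
function minus
\[
\tau^{-1}\big[(X-1+\tau)_+-(X-1)_++(X-1-\tau)_+\big].
\]
Hence
$\kappa(t)=\text{const}-\tau^{-1}[\Pi_t(1-\tau)-\Pi_t(1)+\Pi_t(1+\tau)]$.
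With $Y=t+g$, $a=\sqrt{cR}$ and $\pi_a=\Pb(|Y|>a)$, integration gives
\begin{align*}
\E[Y;|Y|>a]&=t\pi_a+\varphi(a-t)-\varphi(a+t),\\
\E[Y^2;|Y|>a]&=R\pi_a+(a+t)\varphi(a-t)+(a-t)\varphi(a+t).
\end{align*}
Since $\partial_tX=2R^{-2}(RY-tY^2)$, we obtain
\[
\partial_t\Pi_t(c)=\frac2{R^2}\big[(1-ta)\varphi(a-t)-(1+ta)\varphi(a+t)\big]
=-\frac{4e^{-t^2/2}}{R^2}\,\varphi(a)\chi(ta),
\]
where $\chi(x)=x\cosh x-\sinh x=x^3/3+x^5/30+\cdots$ has nonnegative coefficients.
The term with $c=1-\tau$ contributes positively to $\kappa'$. So $\kappa'(t)>0$ once
the term with $c=1+\tau$ exceeds the term with $c=1$, that is, once
\begin{equation}\label{need}
\frac{\chi(\sqrt{1+\tau}\,x)}{\chi(x)}>e^{\tau R/2},\qquad x=t\sqrt R .
\end{equation}

{\bf Step 3: proof of \eqref{need}.} The left side is a weighted average of the
numbers $(1+\tau)^{l+1/2}$, $l\ge1$, so it is at least $(1+\tau)^{3/2}$. By
concavity, $\log(1+\tau)\ge\tau\log2$. If $t\le1$, then $R\le2<3\log2$, and
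\eqref{need} follows.

If $1\le t\le7/6$, then $x^2\ge2$, and the terms with $l\ge2$ have total weight at
least $x^2/(10+x^2)\ge1/6$. The left side is then at least
$(1+\tau)^{3/2}(1+\tau/6)$. Now \eqref{need} follows from
$\log(1+\tau/6)\ge\tau\log(7/6)$ and
\[
R\le85/36<2.37<3\log2+2\log(7/6).\qedhere
\]
\end{proof}

\subsection{Robust Direction Condition with Linearly Many Measurements}

Given $(b,v,r)$, put $\psi_i=\psi(t_i,y_i)$ and
\[
V=\frac1m\sum_i\psi_i\alpha(t_i)\,a_i,\qquad
M=\frac1m\sum_i\psi_i\beta(t_i)\,(a_ia_i^\top-I).
\]
Let $W(b,v,r)$ be spanned by $V$ and the eigenvectors of $M$ with eigenvalue greater
than $\xi/4$.

\begin{theorem}\label{rdc1}
Let $0\le s\le\sh-\xi$ and $m\ge C\xi^{-2}n$. With probability at least
$1-Ce^{-cm\xi^2}$, the matrix $A$ satisfies $\mathrm{RDC}(s,c\xi)$ for this rule.
\end{theorem}

\begin{proof}
We work on the event that $\|A\|\le2\sqrt m$ and that the conclusions of Lemma
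\ref{conc}, with $\delta=\xi/4$, and of Lemma \ref{dim} hold. Lemma \ref{dim} gives
$\dim W\le C\xi^{-2}$.

Let $b$ be an $(s,\eta r)$-observation of $v+ru$, with $u\perp v$ and
$\eta\le\xi/120$. Then $t_i$ and $g_i$ are independent, so $\E F(t_i,g_i)\ge\sh$ by
Lemma \ref{cert}(b). In Lemma \ref{cert}(a), bound the minimum by $1$ at the
outliers and by $30|\omega_i|/r$ elsewhere. This gives
\[
\ip Vu+u^\top Mu=\frac1m\sum_i\psi_ip_{t_i}(g_i)
\ge\frac1m\sum_iF(t_i,g_i)-s-30\eta\ge\frac\xi2 .
\]
Since $\|V\|_2\le2$ and $\|M\|\le5$, the left side is at most
$2\|P_Wu\|_2+5\|P_Wu\|_2^2+\xi/4$. Hence $\|P_Wu\|_2\ge\xi/28$.
\end{proof}

\subsection{Properties of the Masking Thresholds}

We first construct an adversary that matches the certificate.

\begin{lemma}\label{adv}
For $0\le\xi\le1/20$ there is a triple $(0,g,y)$ with $y\ge0$ and cost at most
$\sh-2\xi$, such that $\E[h_k(g)\mid y]=0$ for odd $k$ and
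$|\E[h_2(g)\mid y]|\le C\xi$.
\end{lemma}

\begin{proof}
Let $q(x)=x^2-1$. Choose $\tau'$ with $\Pb(|q(g)|>\tau')=\sh-2\xi$. Since
$\Pb(|q(g)|>2)<0.09$, we have $\tau\le\tau'<2$. Put
\[
c_\pm=\E[|q(g)|;\,\pm q(g)>\tau'],\qquad e_\pm=\E[|q(g)|;\,0<\pm q(g)\le\tau'] .
\]
Then $e_\pm\ge c$, and $c_++e_+=c_-+e_-=\frac12\E|q(g)|$. By \eqref{balance},
\[
e_--c_+=e_+-c_-=\E\big[|q(g)|;\,\tau<|q(g)|\le\tau'\big]\in[0,4\xi].
\]
Let $\mu$ be the law of $|g|$ restricted to $\{|q|\le\tau'\}$, without
normalization. If $|q(g)|\le\tau'$, set $y=|g|$. If $\pm q(g)>\tau'$, draw $y$
independently from the probability measure $e_\mp^{-1}|q|1_{\{\mp q>0\}}\mu$.

The rule depends only on $|g|$, so the odd conditional moments vanish. On
$\{\pm q(y)>0\}$,
\[
\E[q(g);\,y\in dy]=q(y)\,(1-c_\mp/e_\pm)\,\mu(dy).
\]
The law of $y$ dominates $\mu$, so $|\E[q(g)\mid y]|\le8\xi/\min\{e_+,e_-\}$.
\end{proof}

Next we need a stability property of $s_j$. To include the limit
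$\sigma\to\infty$, we use the coordinates
\begin{equation}\label{coord}
\bar t=|t|,\qquad\bar g=\sgn(t)g,\qquad\bar y=y-|t| .
\end{equation}
In these coordinates $y-|t+g|=\bar y-\max\{\bar g,-\bar g-2\bar t\}$. Call a law of
$(\bar t,\bar g,\bar y)$ with $\E\bar g^{2j}<\infty$ \emph{$\epsilon$-admissible}
for $(s,j)$ if:
\begin{itemize}
\item[(A1)] for some $\sigma\in[0,\infty)$, the distribution function of
$(\bar t,\bar g)$ is uniformly within $\epsilon$ of that of $(\sigma|g'|,g)$;
\item[(A2)] $\Pb(|\bar y-\max\{\bar g,-\bar g-2\bar t\}|>\epsilon)\le s+\epsilon$;
\item[(A3)] $|\E\tanh^p(\bar t)\tanh^q(\bar y)h_k(\bar g)|\le\epsilon$ for all
integers $0\le p,q\le1/\epsilon$ and $1\le k\le2j$.
\end{itemize}

\begin{lemma}\label{comp}
If $\epsilon$-admissible laws exist along a sequence $\epsilon\to0$, then
$s_j\le s$. If their parameters $\sigma$ also tend to $0$, then there is a
$j$-masking triple with $t=0$ and cost at most $s$.
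\end{lemma}

\begin{proof}
By (A1) the laws are tight on $[0,\infty]\times\R\times[-\infty,\infty]$. Pass to a
subsequence along which they converge weakly and the parameters converge to some
$\sigma\in[0,\infty]$. In the limit, $(\bar t,\bar g)$ has the law of
$(\sigma|g'|,g)$. The function $\max\{\bar g,-\bar g-2\bar t\}$ is continuous on this
space. By (A2) and the portmanteau theorem, it differs from $\bar y$ with limiting
probability at most $s$.

By (A3) with $p=q=0$, the moment $\E\bar g^{2j}$ converges to $\E g^{2j}$. So
$\bar g^{2j}$ is uniformly integrable, and all the expectations in (A3) vanish in
the limit. By the Stone--Weierstrass theorem,
$\E[h_k(\bar g)\mid\bar t,\bar y]=0$ for $1\le k\le2j$. Replacing infinite values of
$\bar y$ by $0$ preserves these identities and does not increase the cost.

If $\sigma<\infty$, take an independent random sign $\varepsilon$. Then
$(\varepsilon\bar t,\varepsilon\bar g,\bar y+\bar t)$ is $j$-masking, with cost at
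most $s$. If $\sigma=\infty$, then $\Pb(\bar y\ne\bar g)\le s$. In that case first
replace $\bar t$ by $\sigma'|g'|$, with $g'$ independent of $(\bar g,\bar y)$. The
cost is at most $s+\Pb(\bar g<-\sigma'|g'|)$, which tends to $s$ as
$\sigma'\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Clearly $s_j\le s_{j+1}$. Lemma \ref{adv} with $\xi=0$ gives $s_1\le\sh$. For a
$1$-masking triple we have $\E\psi(t,y)p_t(g)=0$, so Lemma \ref{cert} gives
\begin{equation}\label{dual}
\Pb(y\ne|t+g|)\ge\E\kappa(t)\ge\sh .
\end{equation}
Hence $s_1=\sh$.

Suppose that $s_2=\sh$. By \eqref{dual} and Lemma \ref{cert}(b), any minimizing
sequence has $\sigma\to0$. Lemma \ref{comp} then gives a $2$-masking triple
$(0,g,y)$ of cost $\sh$. Equality in \eqref{dual} forces
$\psi p_0(g)=F(0,g)-1_{\{y\ne|g|\}}$ almost surely. The event $\{y\ge1\}$ has
positive probability, because this identity cannot hold with $\psi=-1$ when
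$0<p_0(g)<1/2$. On that event $p_0(g)\le F\le1/2$, so $g^2\le1+\tau<2$. This gives
$3=\E[g^4\mid y\ge1]\le2\,\E[g^2\mid y\ge1]=2$, a contradiction.

Finally let $K(x)=\sum_{i=0}^{24}h_i(x)^2$. Suppose that a law has the Gaussian
moments up to order $48$. The polynomial $\sum_{i\le24}h_i(x)h_i(\cdot)$ has second
moment $K(x)$ under this law, and its value at $x$ is $K(x)$. So the atom at $x$ has
mass at most $1/K(x)$. The identities $h_i'=\sqrt i\,h_{i-1}$ and
$xh_i=\sqrt{i+1}\,h_{i+1}+\sqrt i\,h_{i-1}$ give
$K'(x)=2x\sum_{i<24,\ i\text{ odd}}h_i(x)^2$. Hence
\[
K(x)\ge K(0)=\sum_{l=0}^{12}\binom{2l}{l}4^{-l}=25\binom{24}{12}4^{-12}>4.02 .
\]
Given $(t,y)$, the equation $y=|t+g|$ allows at most two values of $g$. So
$s_{24}\ge1-2/4.02>1/2$.
\end{proof}

\subsection{Robust Direction Condition with Polynomially Many Measurements}

For $\zeta\sim\mathcal N(0,I_n)$ let
$H_k(a)=(k!)^{-1/2}\,\E(a+\mathrm i\zeta)^{\otimes k}$ be the Hermite tensor. It
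satisfies $\ip{H_k(a)}{u^{\otimes k}}=h_k(\ip au)$ for unit vectors $u$, and
$\E\ip{H_k(a_1)}{B}^2\le\|B\|_F^2$ for all tensors $B$. Unless stated otherwise, we
view a $k$-tensor as an $n^{\lfloor k/2\rfloor}\times n^{\lceil k/2\rceil}$ matrix.

\begin{theorem}\label{rdcj}
Fix $j$ and $s<s_j$. There are $\eta>0$ and a rule, both depending on $(s,j)$, such
that for $m\ge n^j\log^2n$ the matrix $A$ satisfies $\mathrm{RDC}(s,\eta)$ with
probability $1-o(1)$. The rule is computable in time $C_{s,j}m^{O(1)}$.
\end{theorem}

\begin{proof}
By Lemma \ref{comp}, there is $\epsilon\in(0,1)$ for which no law is
$\epsilon$-admissible. Choose $\ell$ so that $K=\sqrt\ell+1$ satisfies
$K/\ell<\epsilon/2$. We work on the event of Lemma \ref{herm} for this $\ell$ and
all $k\le2j$.

{\bf Step 1: the rule.} For each $(p,q,k)$ in (A3), using the coordinates
\eqref{coord}, form
\[
X=\frac1m\sum_i\tanh^p(\bar t_i)\tanh^q(\bar y_i)\sgn(t_i)^k\,H_k(a_i).
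\]
Let $X'$ be the part of $X$ with singular values at least $\epsilon/2$. By Lemma
\ref{herm}, the $\ell$ largest singular values of $X$ have sum at most $K$. So $X'$
has rank less than $\ell$, and $\|X'\|_F\le K$. Reshape $X'$ into an
$n\times n^{k-1}$ matrix $N$. It has at most $16K^2/\epsilon^2$ singular values
greater than $\epsilon/4$. Let $W$ be the span of the corresponding left singular
vectors, taken over all $(p,q,k)$. Its dimension is bounded in terms of $(s,j)$.

{\bf Step 2: correlation.} By (F3), with probability $1-o(1)$ the empirical law of
$(\bar t_i,\bar g_i,\bar y_i)$ satisfies (A1) with $\sigma=\|v\|_2/r$,
simultaneously for all $r$ and all $u\perp v$. If $b$ is an
$(s,\epsilon^2r)$-observation of $v+ru$, then (A2) holds by Markov's inequality.
Therefore (A3) fails, which means that $|\ip X{u^{\otimes k}}|>\epsilon$ for some
$(p,q,k)$. For this choice,
\[
\epsilon/2\le|\ip{X'}{u^{\otimes k}}|\le\|N^\top u\|_2\le K\|P_Wu\|_2+\epsilon/4 .
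\]
So $\|P_Wu\|_2\ge\epsilon/(4K)$, and any small enough $\eta$ works.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Recovery Guarantees}

\begin{proof}[Proof of Theorem \ref{t3}]
Lemmas \ref{sb} and \ref{loss} give
$\gamma d(x_\star)-\nu\le L(x_\star)\le L(x_0)\le\nu$ with $\gamma=\xi^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Lemma \ref{alg}. Its hypotheses hold by Theorem \ref{rdcj}, (F1), and Lemmas
\ref{sb} and \ref{loss} with $\K=\R^n$ and $\xi=1/2-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may take $s=\sh-\xi$. Since $s<1/4$, inequality \eqref{two} holds with
$\gamma=1/128$. Let $\epsilon_0=10^{-5}$. By Theorem \ref{rdc1} and Lemma \ref{alg},
an absolute number of rounds produces a vector $v$ with
\[
d(v)\le\tfrac12\epsilon_0\|x_0\|_2+C_1\nu/\xi .
\]
Put $\tilde b_i=\sgn(\ip{a_i}{v})b_i$, and let $x'$ minimize $\|Ax-\tilde b\|_1$.
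This is a linear program. The output $x_\star$ is whichever of $v$ and $x'$ has the
smaller loss $L$. By \eqref{two}, it suffices to show that one of the two has error
at most $C\nu/\xi$.

If $C_1\nu/\xi\ge\frac12\epsilon_0\|x_0\|_2$, then $v$ does. Otherwise, after a
change of sign, $\|v-x_0\|_2\le\epsilon_0\|x_0\|_2$ and $x_0\ne0$. By Lemma \ref{sb}
with $\delta=0.01$, at most $0.005m$ indices have
$|\ip{a_i}{x_0}|\le\|x_0\|_2/800$. Since $\|A\|\le2\sqrt m$, at most $0.001m$
indices have $|\ip{a_i}{v-x_0}|>\|x_0\|_2/800$. At all other indices, $\ip{a_i}{v}$
and $\ip{a_i}{x_0}$ have the same sign. Thus
$\tilde b=Ax_0+\tilde\omega+\tilde z$, where $\|\tilde\omega\|_1\le\nu m$ and
$\tilde z$ is supported on a set $S$ with $|S|\le0.237m$.

We finish as in \cite{DMT}. By \eqref{lin} and Lemma \ref{conc} with
$\delta=0.001$, every unit vector $u$ satisfies
\[
\frac{\|(Au)_{S^c}\|_1-\|(Au)_S\|_1}{2\tau_1m}
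\ge\frac1m\sum_i\min\Big\{\frac{|\ip{a_i}u|}{2\tau_1},\,
1-\frac{|\ip{a_i}u|}{2\tau_1}\Big\}-\frac{|S|}m\ge0.001 .
\]
The minimality of $x'$ and the triangle inequality give
$\|(Ae)_{S^c}\|_1-\|(Ae)_S\|_1\le2\nu m$ for $e=x'-x_0$. Hence
$\|e\|_2\le1000\nu$. The running time follows from Lemma \ref{alg} with $\eta=c\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Run the algorithm with parameter $\xi/2$ on $b_i'=\sqrt{\max\{b_i,0\}}$. Outside the
support of $z$,
\[
\big|b_i'-|\ip{a_i}{x_0}|\big|\le\min\big\{|\omega_i|^{1/2},\
|\omega_i|/|\ip{a_i}{x_0}|\big\}.
\]
So $b'$ is an $(s,\sqrt\nu)$-observation of $x_0$. If $x_0\neq0$, then by Lemma
\ref{sb} with $\delta=\xi$ it is also an
$(s+\xi/2,\ 8\nu/(\xi\|x_0\|_2))$-observation. Theorem \ref{t1} gives
$d(x_\star)^2\le C\xi^{-2}\nu$ and $d(x_\star)\|x_0\|_2\le C\xi^{-2}\nu$. It remains
to note that $\dist_2(x_\star,x_0)\le d(x_\star)\big(d(x_\star)+2\|x_0\|_2\big)$.
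\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem \ref{t4}]
Choose a triple $(t,g,y)$ of cost less than $s$ as follows. In cases (a) and (b),
take the triple of Lemma \ref{adv}, with parameter $0$ and $\xi$ respectively, and
put $k=4$. In case (c), take a $j$-masking triple and put $k=2j+1$. Let
$\zeta_l=\E[h_l(g)\mid t,y]$ and $\lambda_l=\E\zeta_l^2\le1$. In every case, if the
constants in the theorem are small enough,
\begin{equation}\label{hyp}
\lambda_l=0\ \ (1\le l<k,\ l\ne2),\qquad\lambda_2m\le c'n,\qquad
mD^{k/2-1}\le c_k'n^{k/2},\qquad D\le c'n ,
\end{equation}
where $c'$ and $c_k'$ are as small as we wish.

{\bf Step 1: the two laws.} Let $N=n-1$ and write $a_i=(a_i',a_{in})$. Under
$\mathsf P$, let $u$ be uniform on $\{\pm N^{-1/2}\}^N$ and $x_0=(u,\sigma)$. Draw
each $b_i$ independently from the law of $y$ given
$(t,g)=(\sigma a_{in},\ip{a_i'}{u})$. Under $\mathsf Q$, do the same with fresh
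standard normal variables $g_i$ in place of $\ip{a_i'}{u}$. Property (i) of
Definition \ref{hard} follows from the law of large numbers.

Under $\mathsf Q$, append the column $(g_i)$ to $A$. With probability $1-o(1)$, the
vector $b$ is an $(s,0)$-observation of $(0,\dots,0,\sigma,1)\in\R^{n+1}$ for the
enlarged Gaussian matrix. This signal has $\dist_1$-distance at least $1$ from every
$(x,0)$. So Lemma \ref{loss} gives $L(x)\ge\gamma$ for all $x\in\R^n$, with
$\gamma=(1/2-s)^2/8$. Under $\mathsf P$ we have $L(x)\le2d(x)$. Thus (ii) holds with
$\epsilon_1=\gamma/(3\sqrt{1+\sigma^2})$.

{\bf Step 2: Hermite expansion.} The pairs $Y_i=(a_{in},b_i)$ have the same law
under $\mathsf P$ and $\mathsf Q$, and they are independent of $u$. Under
$\mathsf Q$ they are independent of the $a_i'$. Under $\mathsf P$, given $u$ and all
the $Y_i$, the $a_i'$ are independent and standard normal on $u^\perp$, and
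$h_l(\ip{a_i'}{u})$ has conditional mean $\zeta_l(Y_i)$. Expanding a polynomial $f$
as in (iii) in Hermite polynomials gives $\E_{\mathsf P}f=\E_{\mathsf Q}[f\Gamma]$,
where
\[
\Gamma=\E_u\sum_{l_1+\dots+l_m\le D}\ \prod_i\zeta_{l_i}(Y_i)\,h_{l_i}(\ip{a_i'}{u}).
\]
Let $u'$ be an independent copy of $u$, and $\rho=\ip u{u'}$. Since
$\E h_l(\ip{a_1'}u)h_{l'}(\ip{a_1'}{u'})=1_{\{l=l'\}}\rho^l$,
\[
\E_{\mathsf Q}\Gamma^2=\sum_{d\le D}c_d\,\E\rho^d,
\]
where $c_d\ge0$ is the coefficient of $x^d$ in $\Lambda(x)^m$ and
$\Lambda(x)=\sum_l\lambda_lx^l$.

{\bf Step 3: the estimate.} We have $0\le\E\rho^d\le(d/N)^{d/2}$. For $0<x\le1/2$ we
also have $c_d\le x^{-d}\Lambda(x)^m$ and $\Lambda(x)\le1+\lambda_2x^2+2x^k$. For
$1\le d\le D$, take $x=e^2\sqrt{d/N}$. By \eqref{hyp}, $x\le1/2$ and
\[
c_d\,\E\rho^d\le\exp\big(-2d+e^4\lambda_2md/N+2e^{2k}m(d/N)^{k/2}\big)\le e^{-d}.
\]
So $\E_{\mathsf Q}\Gamma^2\le\sum_{d\ge0}e^{-d}<2$, and (iii) follows from the
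Cauchy--Schwarz inequality.
\end{proof}

\appendix
\section{Concentration Lemmas}\label{app}

\begin{lemma}\label{conc}
Fix a semialgebraic function $F:\R^2\to\R$ with $|F(t,g)|\le1+g^2$. Let
$0<\delta\le1$ and $m\ge C\delta^{-2}n$, where $C$ depends on $F$. With probability
at least $1-2e^{-cm\delta^2}$, for all $v\in\R^n$ and $u\in\Sp$,
\[
\E_mF(\ip av,\ip au)\ge\E F(\ip av,\ip au)-\delta .
\]
\end{lemma}

\begin{proof}
Let $G_{v,u}(a)=F(\ip av,\ip au)+1+\ip au^2$, so that
$0\le G_{v,u}\le2+2\ip au^2$. The sets $\{G_{v,u}>x\}$ form a class as in (F3), and
each has probability at most $p_x=\min\{1,e^{1/2-x/4}\}$. Writing
$G=\int_0^\infty1_{\{G>x\}}\,dx$, we get
\[
\E\sup_{v,u}(\E-\E_m)G_{v,u}\le C\sqrt{n/m}\int_0^\infty\sqrt{p_x\log(e/p_x)}\,dx
\le\delta/4 .
\]
By (F4), the supremum is at most $\delta/2$ with probability at least
$1-e^{-cm\delta^2}$. By (F1), $\E_m\ip au^2\le1+\delta/2$ for all $u$ with the same
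probability. Subtracting gives the claim.
\end{proof}

\begin{lemma}\label{dim}
Let $0<\xi\le1$, $m\ge C\xi^{-2}n$ and $\ell=\lceil(88/\xi)^2\rceil$. With
probability at least $1-e^{-m/2}$, for every $c\in[-1,1]^m$ the matrix
$\frac1m\sum_ic_i(a_ia_i^\top-I)$ has fewer than $\ell$ eigenvalues greater than
$\xi/4$.
\end{lemma}

\begin{proof}
We may assume $\ell\le n$. Let
\[
\Psi(A)=\sup_P\frac1{m\ell}\sum_i\big|\|Pa_i\|_2^2-\ell\big|,
\]
where $P$ ranges over the orthogonal projections of rank $\ell$. The average of the
$\ell$ largest eigenvalues is at most $\Psi(A)$, so it suffices to show that
$\Psi(A)\le\xi/4$. By (F2), desymmetrization and (F1),
\[
\E\Psi\le\sqrt{2/\ell}+2\,\E\Big\|\frac1m\sum_i\varepsilon_i(a_ia_i^\top-I)\Big\|
\le\sqrt{2/\ell}+C\sqrt{n/m}.
\]
The set of matrices $A'$ with $\Psi(A')\le4\,\E\Psi$ and $\|A'\|\le2\sqrt m$ has
Gaussian measure at least $1/2$. By Gaussian isoperimetry, with probability at least
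$1-e^{-m/2}$ some such $A'$ satisfies $\|A-A'\|_F\le\sqrt m$. By the Cauchy--Schwarz
inequality,
\[
\Psi(A)-\Psi(A')\le\frac1{m\ell}\sup_P\|(A-A')P\|_F\|(A+A')P\|_F\le\frac5{\sqrt\ell}.
\]
So $\Psi(A)\le11/\sqrt\ell+C\sqrt{n/m}\le\xi/4$.
\end{proof}

\begin{lemma}\label{herm}
Fix $\ell$, $j$ and $1\le k\le2j$, and let $m\ge n^j\log^2n$. With probability
$1-o(1)$, for every $c\in[-1,1]^m$ the $\ell$ largest singular values of
$\frac1m\sum_ic_iH_k(a_i)$ have sum at most $\sqrt\ell+1$.
\end{lemma}

\begin{proof}
The sum is at most $\sup_B\E_m|\ip{H_k(a)}B|$, where $B$ ranges over the matrices of
rank at most $\ell$ with $\|B\|\le1$. For each such $B$ we have
$\E|\ip{H_k(a)}B|\le\sqrt\ell$. By (F2), the nonnegative variable
$\sup_B(\E_m-\E)|\ip{H_k(a)}B|$ has mean at most
$2\ell\,\E\|\frac1m\sum_i\varepsilon_iH_k(a_i)\|$. By Markov's inequality, it
suffices to show that this tends to $0$.

Write $H=H_k(a_1)$. For a unit vector $x$, summing over the columns of $H$ gives
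\[
\E\|H^\top x\|_2^2=\sum_J\E\ip H{x\otimes e_J}^2\le n^j ,
\]
and the same holds with $H$ in place of $H^\top$. The definition of $H_k$ gives
$\|H_k(a)\|_F\le C_k(\|a\|_2+\sqrt n)^k$, so
$\E\max_i\|H_k(a_i)\|^2\le C_j(n+\log m)^{2j}$. By (F5),
\[
\E\Big\|\frac1m\sum_i\varepsilon_iH_k(a_i)\Big\|
\le C_j\sqrt{\frac{n^j\log n}m}+C_j\frac{(n+\log m)^j\log n}m\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
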